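# The strong renewal theorem for arbitrary distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the strong renewal theorem that applies to every distribution on $(0,\infty)$, arithmetic or not. No regular variation or domain of attraction is assumed, and the condition is explicit in the distribution. For regularly varying tails of index $\alpha\in(0,1)$ it reduces to the criterion of Caravenna and Doney. It also settles the semistable case $\alpha\le 1/2$, left open by Kevei and Terhesiu, and the case $\alpha=0$, left open by Alexander and Berger. As a further consequence, the strong renewal theorem holds whenever $\limsup x\,\mathbb P(X>x)/\mathbb E[X;X\le x]<1$, and the constant $1$ is sharp.

## 1. Introduction

Let $X,X_1,X_2,\dots$ be i.i.d. with law $F$ on $(0,\infty)$. Write $S_n=X_1+\dots+X_n$, $\bar F(x)=\mathbb P(X>x)$ and $U=\sum_{n\ge0}F^{*n}$. (An atom at $0$ would only multiply $U$ by a constant.) After rescaling, $F$ is either nonarithmetic or arithmetic with span $1$. In the first case every $b>0$ is called *admissible*; in the second, every positive integer is. The basic local problem of renewal theory is to find the asymptotics of $U(x-b,x]$ for admissible $b$.

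### 1.1. Previous results

The finite mean case is due to Erdős, Feller and Pollard [EFP] and Blackwell [B]. For infinite mean, the best results known to us are the following.

* **Regularly varying tails**, $\bar F(x)=x^{-\alpha}\ell(x)$ with $0<\alpha\le1$. The strong renewal theorem $U(x-b,x]\sim b\alpha U[0,x]/x$ holds for $\alpha>1/2$ (Garsia and Lamperti [GL], Erickson [E1]) and can fail otherwise. After sufficient conditions in [W, D, VT, C], Caravenna and Doney [CD] found a necessary and sufficient one. They also treat two-sided walks, which we do not.
* **Slowly varying tails.** Nagaev [Na] proved $U\{n\}\sim \mathbb P(X=n)/\bar F(n)^2$ when $\mathbb P(X=n)$ is regularly varying of index $-1$. Alexander and Berger [AB] gave another proof and a partial converse. They noted that a necessary and sufficient condition remains to be found.
* **Tails that are not regularly varying.** Uchiyama [U] treated laws with slowly varying truncated mean. Kevei and Terhesiu [KT] treated the domain of geometric partial attraction of a semistable law of index $\alpha>1/2$. They left $\alpha\le1/2$ open, including convergence outside a set of density zero.

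### 1.2. The theorem

A positive measurable function $g$ is *slowly oscillating* if $g(x')\sim g(x)$ whenever $x\to\infty$ and $x'\sim x$.

**Definition.** $F$ satisfies the *strong renewal theorem* (SRT) if there is a slowly oscillating $g$ such that
$$U(x-b,x]\sim b\,g(x)\qquad\text{for every admissible } b.$$

Thus the density of renewals near $x$ is the same in bounded windows as in all larger windows of length $o(x)$. If $U[0,x]$ is regularly varying of index $\alpha>0$, summing over $(x,x+\varepsilon x]$ forces $g(x)\sim\alpha U[0,x]/x$. So the definition agrees with the classical one in that case.

For an arbitrary $F$ put
$$m(x)=\mathbb E\min(X,x),\qquad \mu(x)=\mathbb E[X;X\le x],\qquad A(x)=\frac{x}{m(x)},\qquad \rho(x)=\frac{\mu(x)}{m(x)},$$
with $A(0)=1$. Up to a factor $2$, $A(x)$ is the expected number of steps needed to pass $x$. The number $\rho=xA'/A\in[0,1]$ is its local index. Fix $x_0$ with $\mu(x_0)>0$. For $x\ge x_0$ define
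$$f(x,h)=\frac{F(x-h,x]}{h},\qquad v_0(x)=\frac{e^{-1/\rho(x)}}{m(x)},\qquad v(x,h)=A(x)^2f(x,h)+v_0(x).$$
Set $v(x)=v(x,x/2)$ for $x\ge x_0$, and $v=1$ on $[0,x_0)$.

The first term of $v$ accounts for reaching the scale $x$ by a large jump. The second accounts for reaching it by small jumps. That takes about $x/\mu(x)$ steps, and the chance that none exceeds $x$ is about $e^{-x\bar F(x)/\mu(x)}=e^{1-1/\rho(x)}$.

Along a sequence $x\to\infty$, call a sequence of window lengths $h$

* *coarse at $x$* if $h=o(x)$ and $A(h)\asymp A(x)$;
* *fine at $x$* if $A(h)=o(A(x))$.

**Theorem 1.** *$F$ satisfies the SRT if and only if the following two conditions hold along all sequences $x\to\infty$.*

**(R)** *If $h$ is coarse at $x$ and $x'\sim x$, then $v(x',h)\sim v(x,h)$.*

**(N)** *If $h$ is fine at $x$, then*
$$\int_{[x-h,x]}A(x-y)\,v(x-y)\,F(dy)=o(v(x)).$$

*In that case $g\asymp v$, and for any integers $k\to\infty$ with $k=o(x)$,*
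$$g(x)\sim\frac{(-1)^k\lambda^{k+1}}{k!}\,\frac{d^k}{d\lambda^k}\,\frac1{1-\mathbb Ee^{-\lambda X}}\,\bigg|_{\lambda=k/x}.\tag{1.1}$$
*Along any sequence with $\rho(x)\to0$, one also has*
$$g(x)\sim A(x)^2f(x,h)\qquad\text{for every coarse } h.\tag{1.2}$$

### 1.3. Consequences

**Corollary 2.** *Suppose $\limsup x\bar F(x)/\mu(x)<\infty$. Then the SRT holds if and only if*
$$\lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ m(x)\int_{[x-\delta x,x]}\frac{A(x-y)^2}{1+x-y}\,F(dy)=0,\tag{1.3}$$
*and then $g\asymp1/m$. Condition (1.3) holds in each of the following cases.*

*(a) $\limsup x\bar F(x)/\mu(x)<1$, or more generally $A(x)/A(z)\ge c(x/z)^\beta$ for all $1\le z\le x$, with some $c>0$ and $\beta>1/2$.*

*(b) $F(x-1,x]=O(\bar F(x)/x)$.*

For regularly varying tails of index $\alpha\in(0,1)$, (1.3) is the condition of [CD, Theorem 1.4], and $x\bar F(x)/\mu(x)\to(1-\alpha)/\alpha$. The SRT can fail at $\alpha=1/2$ by [CD, Theorem 1.5], so the constant $1$ in (a) is sharp.

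Next consider the setting of [KT]. There $k_{n+1}/k_n\to c>1$ and $S_{k_n}/a_n$ converges in law to $Y_1$, where $Y$ is a semistable subordinator of index $\alpha$.

**Corollary 3.** *Let $\alpha\in(0,1)$. The potential measure $\int_0^\infty\mathbb P(Y_s\in\cdot)\,ds$ has a density $\omega$, and for every admissible $b$,*
$$\frac{a_n}{b\,k_n}\,U(a_nt-b,a_nt]\longrightarrow\omega(t)\qquad\text{in }L^1_{\rm loc}[0,\infty).\tag{1.4}$$
*The convergence is locally uniform on $(0,\infty)$ for every admissible $b$, with $\omega$ continuous and positive, if and only if (1.3) holds.*

In particular, for every $\alpha\in(0,1)$ the local asymptotics hold with error $o(1/m(x))$ outside a set of density zero.

**Corollary 4.** *Suppose $\bar F$ is slowly varying. Let $f_0$ be slowly oscillating, and bounded away from $0$ and $\infty$ on compact subsets of $[0,\infty)$; for example, $f_0(x)\sim\ell(x)/x$. Then*
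$$U(x-b,x]\sim b\,f_0(x)/\bar F(x)^2\qquad\text{for every admissible } b$$
*if and only if both of the following hold.*

*(i) $F(x-h,x]\sim hf_0(x)$ whenever $h=o(x)$ and $\bar F(h)=O(\bar F(x))$.*

*(ii) $\displaystyle\int_{[x-h,x]}\frac{f_0(x-y)}{\bar F(x-y)^3}F(dy)=o\Big(\frac{f_0(x)}{\bar F(x)^2}\Big)$ whenever $\bar F(x)=o(\bar F(h))$.*

**Examples.** These are verified in Section 6.

1. If $\bar F(x)\asymp x^{-1/2}$, the SRT holds exactly when $\bar F$ is slowly oscillating.
2. The SRT holds for $\mathbb P(X=n)=c(2+\sin n)/(n\log^2n)$, $n\ge2$. It fails if $\sin n$ is replaced by $\sin\sqrt n$.
3. Let $\mathbb P(X=n)=c/(n\log n)$ for $n$ prime, and $0$ otherwise. Then $U\{n\}\sim1/(cn)$ if and only if $\pi(x)-\pi(x-x^\varepsilon)\sim x^\varepsilon/\log x$ for every $\varepsilon\in(0,1)$.

### 1.4. Method

The proofs in [CD, KT] rest on local limit theorems, which are not available in this generality. We use instead the classical identity $x\,U(dx)=(yF(dy))*U*U$, obtained by differentiating $\hat U=1/(1-\hat F)$.

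The main step is a form of Wiener's $1/f$ lemma that is uniform over all scales (Proposition 8). It shows that the local averages of $U$ are smooth in $L^1$ on fine windows. The quadratic identity then gives a linear estimate with a small coefficient, and hence pointwise control.

## 2. Preliminaries

Asymptotic statements are made along arbitrary sequences, and the constants in $O$ and $\asymp$ may depend on the sequence. It suffices to prove such a statement along a subsequence of any given sequence. A statement valid along all sequences is uniform, as one sees by choosing the worst value of each parameter. For example, (N) says that for every $\varepsilon>0$ there is $s>0$ such that the integral is at most $\varepsilon v(x)$ whenever $A(h)\le sA(x)$.

The constants $c,C>0$ depend only on $F$ and on fixed data such as $b$ and $g$.

**The function $A$.** We have $1/A(x)=\mathbb E\min(1,X/x)$. So $A$ is continuous, nondecreasing and unbounded, and $A(\lambda x)\le\lambda A(x)$ for $\lambda\ge1$. In particular, fine windows are $o(x)$. Also
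$$A\bar F=1-\rho,\qquad A\mu=x\rho,\qquad xA'/A=\rho\quad\text{a.e.}\tag{2.1}$$
For $0<h\le x$ we have $1/A(h)\le\bar F(x)+\mu(x)/h$, and $A\mu$ is nondecreasing. Hence
$$A(x)/A(h)\le1+\rho(x)\,x/h,\qquad \rho(h)\le\rho(x)\,x/h.\tag{2.2}$$
Thus if $\rho(x)\to0$, the window $h=x\sqrt{\rho(x)}$ is coarse.

Since $F(x/2,x]\le2\mu(x)/x$ and $e^{-1/\rho}\le\rho$, we have $v_0\le v\le5\rho A/x$ on $[x_0,\infty)$. So $v\asymp A/x$ along a sequence exactly when $\rho$ stays bounded away from $0$. Put $K=Av$ on $[0,\infty)$ and $K=0$ elsewhere. By (2.1),
$$\int_0^xK\le CA(x)^2,\qquad \int_h^\infty\frac{v}{A^2}\le\frac5{A(h)}\quad(h\ge x_0).\tag{2.3}$$

**The renewal measure.** Apply Wald's identity to the variables $\min(X_i,x)$, stopped when the walk passes $x$. With the Markov property, this gives Erickson's bounds [E2]:
$$A(x)\le U[0,x]\le2A(x),\qquad U(J)\le2A(|J|)\ \text{ for every interval } J.\tag{2.4}$$
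Put $\nu(dy)=yF(dy)$ and $W=U*U=\sum_{n\ge0}(n+1)F^{*n}$. By symmetry $zF^{*n}(dz)=n\,\nu*F^{*(n-1)}(dz)$, so
$$z\,U(dz)=(\nu*W)(dz).\tag{2.5}$$
Since $W[0,2h]\ge A(h)^2$, integrating (2.5) over $(x-h,x+2h]$ gives
$$A(h)^2F(x-h,x]\le4\,U(x-h,x+2h]\qquad(h\le x/2).\tag{2.6}$$
Similarly, $\int_{[0,3x]}zU(dz)\ge\mu(x)A(x)^2=x\rho(x)A(x)$. By (2.4), the range $z<x\rho(x)/4$ contributes at most half of the last quantity. Therefore
$$U[x\rho(x)/4,\,3x]\ge\rho(x)A(x)/6.\tag{2.7}$$

**Kernels.** Let $\kappa_h=h^{-1}\mathbf 1_{[0,h)}$ and $\tau_h=\kappa_h*\kappa_h$. Then $F*\kappa_h=f(\cdot,h)$ and $\|\kappa_h-\kappa_h(\cdot-r)\|_1=2\min(1,|r|/h)$. If $\sigma$ is a positive measure, $\vartheta$ is a probability density on $[0,l]$, and $l<a$, then
$$\int_{x-a+l}^x\sigma*\vartheta\ \le\ \sigma(x-a,x]\ \le\ \int_{x-a}^{x+l}\sigma*\vartheta.\tag{2.8}$$

**Moderate functions.** Call $g$ *moderate* if it is bounded away from $0$ and $\infty$ on compact subsets of $[0,\infty)$, and $g(y)\asymp g(x)$ whenever $y\asymp x\to\infty$. Iterating over dyadic scales gives $p\ge1$ with
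$$\frac{g(y)}{g(x)}\le C\max\Big(\frac{1+x}{1+y},\frac{1+y}{1+x}\Big)^p.\tag{2.9}$$
A slowly oscillating function becomes moderate after a change on a bounded set.

If $g$ is moderate and $U(t-b,t]\le Cg(t)$ for all $t\ge0$, then
$$U^{*j}(z-b,z]\le CA(z)^{j-1}g(z)\qquad(j=2,3).\tag{2.10}$$
Indeed, if $j$ points have sum in $(z-b,z]$, those other than the largest have sum at most $(1-1/j)z$. Integrate over the largest point first, then use (2.4).

**Lemma 5.** *Condition (R) is equivalent to the following four statements together.*

* **(R0)** *$v$ is moderate.*
* **(R1)** *If $\rho(x)\to0$, then $v_0(x)=o(v(x))$.*
* **(R2)** *If $h$ is coarse at $x$, then $v(x,h)\asymp v(x)$.*
* **(R3)** *If $h$ is coarse at $x$ and $x'\sim x$, then $f(x',h)-f(x,h)=o(v(x)/A(x)^2)$.*

*Proof.* A window that is coarse at $x$ is coarse at every $y\asymp x$.

Assume (R0)–(R2), and let $h$ be coarse and $x'\sim x$. Then $f(y,h)=O(1/(xA(x)))$ uniformly on $[x/2,2x]$. So the $F$-mass between $x$ and $x'$ is $o(1/A(x))$. It follows that $\mu(x')-\mu(x)=o(m(x))$ and $\rho(x')-\rho(x)\to0$.

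Hence $v_0(x')-v_0(x)=o(v(x))$. This follows from (R1) if $\rho(x)\to0$, and from $v_0(x')\sim v_0(x)$ if $\rho(x)$ is bounded away from $0$. Thus, under (R0)–(R2), conditions (R) and (R3) are equivalent.

It remains to derive (R0)–(R2) from (R). Let $h$ be coarse and fix $L>1$. By (R), there is $\delta>0$ such that eventually $v(y',h)\le2v(y,h)$ for all $y,y'\in[x/L,Lx]$ with $|y-y'|\le\delta x$. Chaining gives
$$v(y,h)\asymp v(x,h)\quad\text{uniformly for }y\in[x/L,Lx].\tag{2.11}$$
Covering $(x/2,x]$ by windows of length $h$ then gives $v(x)=O(v(x,h))$.

Suppose $\rho(x)\to0$. We claim that $v_0(x)=o(v(x,h))$. Otherwise $v(x,h)=O(v_0(x))$ along a subsequence. Then $v(x)=O(v_0(x))$, so
$$A(x)F(x/2,x]=O(e^{-1/\rho(x)})=o(\rho(x)).$$
By (2.1) this gives $\mu(x/2)\sim\mu(x)$. Since $A(x/2)\sim A(x)$ by (2.2), we get $\rho(x/2)\sim2\rho(x)$, and hence $v_0(x/2)/v_0(x)\to\infty$. But $v_0(x/2)\le v(x/2,h)=O(v_0(x))$, a contradiction.

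By (2.2), the claim applies at every $y\in[x/2,x]$. So $A(x)^2f(y,h)\asymp v(x,h)$ uniformly there. Summing over disjoint windows gives $v(x)\asymp v(x,h)$. This proves (R1), and also (R2) when $\rho(x)\to0$.

Suppose instead that $\rho(x)$ is bounded away from $0$. By averaging, some $y\in[x/2,x]$ has $f(y,h)=O(F(x/2,x]/x)$. Then $v(y,h)=O(A(x)/x)=O(v(x))$, and (2.11) gives (R2).

Finally let $y\asymp x$. If $\rho(x)\to0$ or $\rho(y)\to0$, a coarse window exists, and (2.11) and (R2) give $v(y)\asymp v(x)$. If both are bounded away from $0$, then $v(y)\asymp A(x)/x\asymp v(x)$. This proves (R0). ∎

## 3. A Wiener lemma uniform over scales

Throughout this section we assume (R) only. Let $\phi(t)=\mathbb Ee^{itX}$. For $G\in L^1(\mathbb R)$ with Fourier transform $\hat G$, put $\|\hat G\|_*=\|G\|_1$. This norm is submultiplicative and dilation invariant, and it dominates the supremum norm. By Cauchy–Schwarz and Plancherel,
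$$\|\beta\|_*\le C\big(\|\beta\|_\infty+T\|\beta'\|_\infty\big)\quad\text{if }\beta\in C^1\text{ is supported in }[-T,T].\tag{3.1}$$
Fix a smooth even function $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_y(t)=\chi(yt)$, and define $\psi_y$ by $\hat\psi_y=\chi_y$.

**Lemma 6.** *If $h\to\infty$ and $\lambda\to1$, then $\|\chi_h\cdot(\phi-\phi(\lambda\,\cdot))\|_*=o(1/A(h))$.*

*Proof.* Write $G_\lambda$ for the image of a measure $G$ under $y\mapsto\lambda y$. Since $\chi/\hat\kappa_1$ is smooth with compact support, it suffices to show that $\|(F-F_\lambda)*\kappa_h\|_1=o(1/A(h))$.

Fix $L>1$ and choose $z$ with $A(z)=LA(h)$. Choose $N\to\infty$ with $N|\lambda-1|\to0$. The part of $F$ on $(0,Nh]$ contributes at most
$$2|\lambda-1|\,\mu(Nh)/h\le2N|\lambda-1|/A(h).$$
The part on $(z,\infty)$ contributes at most $2/(LA(h))$. As $L$ is arbitrary, it remains to treat the restriction $G$ of $F$ to $(Nh,z]$, when this interval is nonempty.

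Put $q=G*\kappa_h$. Then $G_\lambda*\kappa_{\lambda h}=\lambda^{-1}q(\cdot/\lambda)$, and $\|G_\lambda*(\kappa_h-\kappa_{\lambda h})\|_1=o(\bar F(h))$. So we need
$$\int|q(y)-\lambda^{-1}q(y/\lambda)|\,dy=o(1/A(h)).\tag{3.2}$$
The window $h$ is coarse at every $y\in[Nh/2,2z]$. By (R2) and (R3), uniformly on that interval,
$$f(y,h)=O\Big(\frac1{yA(h)}\Big),\qquad f(y,h)-\lambda^{-1}f(y/\lambda,h)=o\Big(\frac{v(y)}{A(y)^2}\Big).$$
Now $0\le q\le f(\cdot,h)$, with $q=f(\cdot,h)$ on $[Nh+h,z]$ and $q=0$ outside $[Nh,z+h]$. Remove two intervals, around $Nh$ and $z$, of relative length $O(1/N+|\lambda-1|)$. By the first estimate, they contribute $o(1/A(h))$ to (3.2). Elsewhere the integrand either vanishes or is covered by the second estimate. Then (2.3) gives (3.2). ∎

**Lemma 7.** *For all sufficiently small $t\ne0$, $\ |1-\phi(t)|\ge c/A(1/|t|)$.*

*Proof.* Otherwise $|1-\phi(t)|=o(1/A(x))$ along a sequence $t=1/x\downarrow0$. By Cauchy–Schwarz and $\sin^2\le2(1-\cos)$,
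$$\mathbb E[|\sin tX|;X>x]\le\big(2\bar F(x)\operatorname{Re}(1-\phi(t))\big)^{1/2}=o(1/A(x)).$$
Hence $\mathbb E[\sin tX;X\le x]=o(1/A(x))$. This expectation is at least $(\sin1)\mu(x)/x$, so $\rho(x)\to0$.

Choose integers $k\to\infty$ so slowly that $k\rho(x)\to0$ and $k^2|1-\phi(t)|=o(1/A(x))$. Since $1-\cos ja\le j^2(1-\cos a)$, we have $\operatorname{Re}(1-\phi(jt))=o(1/A(x))$ uniformly for integers $k\le j\le2k$.

Put $h=x/(2k)$. By (2.2), $A(h)\sim A(x)$, and in particular $h\to\infty$. Lemma 6 now gives $\operatorname{Re}(1-\phi(s))=o(1/A(x))$ uniformly for $s\in[kt,2kt]$. But the mean of $\operatorname{Re}(1-\phi)$ over that interval is at least $(1-2/k)\bar F(x)\sim1/A(x)$. This is a contradiction. ∎

The next proof adapts Newman's proof [Ne] of Wiener's lemma.

**Proposition 8.** *There is $y_0\ge1$ such that, for every $y\in\{2y_0,4y_0,8y_0,\dots\}$,*
$$\Big\|\frac{\chi_{y_0}-\chi_y}{1-\phi}\Big\|_*\le CA(y).$$
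*The quotient is taken to be zero outside the support of its numerator.*

*Proof.* It suffices to show that
$$\Big\|\frac{\chi_x-\chi_y}{1-\phi}\Big\|_*\le CA(x)\quad\text{if $x$ is large, }\ y=2^Jx\ \text{ and }\ A(y)\le4A(x).\tag{3.3}$$
Indeed, let $y_{i+1}$ be the first of $2y_i,4y_i,\dots$ at which $A\ge2A(y_i)$, stopping when $y$ is reached. Then (3.3) applies to each consecutive pair, and the bounds sum geometrically.

The function $\beta=\chi_x-\chi_y$ is supported in $I=\{1/y\le|t|\le2/x\}$. By Lemma 7, $|1-\phi|\ge4\gamma$ on $I$, where $\gamma=c_1/A(x)$ for a constant $c_1>0$.

Let $\Theta$ be a random variable with a smooth density supported in a small neighbourhood of $1$. Put
$$\tilde\phi(t)=\mathbb E\phi(\Theta t),\qquad a=1-\tilde\phi,\qquad \Delta=\chi_{x/2}\cdot(\phi-\tilde\phi).$$
By Lemma 6, we can fix $\Theta$ so that $\|\Delta\|_*\le\gamma$ for all large $x$. On $I$ we have $1-\phi=a-\Delta$ and $|a|\ge3\gamma$. Therefore
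$$\frac{\beta}{1-\phi}=\sum_{k\ge1}\Delta^{k-1}\beta a^{-k},$$
and (3.3) will follow from
$$\|\beta a^{-k}\|_*\le Ck(3\gamma)^{-k}.\tag{3.4}$$

Put $x_j=2^jx$ and $\eta_j=\mathbb E\min(X/x_j,\,x_j/X)$. Summing geometric series gives
$$\sum_{j\ge0}\eta_j\le4\,\mathbb E\min(1,X/x)\le C\gamma.\tag{3.5}$$
For $0\le j<J$, the function $\beta_j=\chi_{x_j}-\chi_{x_{j+1}}$ is supported in $I_j=\{1/2\le x_j|t|\le2\}\subset I$.

We have $a(t)=\mathbb E[1-\zeta(tX)]$, where $\zeta$ is the characteristic function of $\Theta$. It is a Schwartz function with $\zeta(0)=1$. Splitting the expectation at $X=x_j$ gives
$$|a(t)-\bar F(x_j)|+|t\,a'(t)|\le C\eta_j\qquad(t\in I_j).$$
Put $a_j=a(1/x_j)$. For complex numbers $z,z'$ of modulus at least $r$, one has $|z^{-k}-z'^{-k}|\le kr^{-k-1}|z-z'|$. Using (3.1) and $1/x_{j+1}\in I_j$, we obtain
$$\|\beta_j(a^{-k}-a_j^{-k})\|_*+|a_{j+1}^{-k}-a_j^{-k}|\le Ck(3\gamma)^{-k-1}\eta_j.\tag{3.6}$$
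Now write
$$\beta a^{-k}=\sum_{j<J}\beta_j(a^{-k}-a_j^{-k})+\sum_{j<J}a_j^{-k}(\chi_{x_j}-\chi_{x_{j+1}}).$$
By summation by parts, the second sum has norm at most
$$\|\chi\|_*\Big(2(3\gamma)^{-k}+\sum_{j<J}|a_{j+1}^{-k}-a_j^{-k}|\Big).$$
So (3.5) and (3.6) give (3.4). ∎

**Proposition 9.** *Let $b$ be admissible and $u=U*\kappa_b$. If $r$ is fine at $x$, then*
$$\int_0^x|u(t)-u(t-r)|\,dt=o(A(x)).$$

*Proof.* We first show that $\kappa_b-\psi_{y_0}$ lies in the closure of $(\delta_0-F)*L^1$. A bounded function $H$ annihilating this subspace satisfies $H(t)=\mathbb EH(t+X)$ a.e. The Choquet–Deny theorem [ChD] says that a bounded continuous solution of this equation has every point of the support of $F$ as a period. Applying it to mollifications, we see that $H$ is a.e. constant in the nonarithmetic case and $1$-periodic in the arithmetic case.

The Fourier transform of $\kappa_b-\psi_{y_0}$ vanishes at $0$, and on all of $2\pi\mathbb Z$ if $b$ is an integer. So $H$ annihilates this function, and the claim follows from the Hahn–Banach theorem.

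Choose $y=2^Jy_0$ with $r=o(y)$ and $A(y)=o(A(x))$. This is possible because $A(\lambda t)\le\lambda A(t)$ for $\lambda\ge1$. Given $\varepsilon>0$, the claim and Proposition 8 give
$$\kappa_b=\psi_y+(\delta_0-F)*G+E,\qquad \|G\|_1\le C_\varepsilon+CA(y),\quad \|E\|_1\le\varepsilon.$$
By (2.4), $\int_0^xU*|q|\le2A(x)\|q\|_1$ for every $q\in L^1$. We may therefore convolve with $U$, which gives $u=U*\psi_y+G+U*E$. The integral in the statement is then at most
$$2A(x)\big(\|\psi_y-\psi_y(\cdot-r)\|_1+2\varepsilon\big)+2\|G\|_1=(4\varepsilon+o(1))A(x).\qquad∎$$

## 4. Sufficiency

Assume (R) and (N), and fix an admissible $b$. Put
$$u=U*\kappa_b,\qquad \tilde u=U*\tau_b,\qquad w=u*u,\qquad \Lambda=\nu*w,\qquad M(x)=\sup_{0\le z\le x}\frac{u(z)}{v(z)}.$$
The function $u$ is bounded, so $M(x)\le C(1+x)^p$ by (2.9). By (2.5), and because $\kappa_b\le\tau_b+\tau_b(\cdot+b)$,
$$(x-2b)\,\tilde u(x)\le\Lambda(x)\le x\,\tilde u(x),\qquad u(x)\le\tilde u(x)+\tilde u(x+b).\tag{4.1}$$

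### 4.1. The main estimate

**Lemma 10.**

*(a) $w(z)\le CM(z)K(z)$ for all $z\ge0$.*

*(b) If $r$ is fine at $z$, then $w(z)-w(z-r)=o(M(z)K(z))$.*

*(c) $(\nu*K)(x)\le Cxv(x)$ for all large $x$.*

*Proof.* We have $w(z)=2\int_{z/2}^zu(t)u(z-t)\,dt$. Bounding $u(t)$ by $CM(z)v(z)$ and using (2.4) gives (a). Next,
$$w(z)-w(z-r)=2\int_{z/2}^zu(t)\,[u(z-t)-u(z-t-r)]\,dt-2\int_{(z-r)/2}^{z/2}u(t)\,u(z-r-t)\,dt.$$
Bound $u(t)$ in the same way. What remains of the first integral is $o(A(z))$ by Proposition 9. What remains of the second is at most $2A(r)$. This proves (b).

For (c), use (N) to fix $s\le1/4$ such that, when $A(h)=sA(x)$, the range $y\in[x-h,x]$ contributes at most $xv(x)$ to $\int K(x-y)\,\nu(dy)$. The range $y\le x/2$ contributes $O(\mu(x)K(x))=O(xv(x))$.

Along a subsequence, either $h\asymp x$ or $h$ is coarse. In the first case the last bound extends to $y\le x-h$. In the second, cover $(x/2,x-h]$ by windows of length $h$. By (R0), (R2) and (2.3), this range contributes at most
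$$Cx\sup_{y\in[x/2,x]}f(y,h)\int_0^xK=O(xv(x)).\qquad∎$$

**Lemma 11.** *Let $\varepsilon>0$ and $x'\sim x\to\infty$. Along a subsequence, $\Lambda(\xi)=T(\xi)+E(\xi)$ for $\xi\in\{x,x'\}$, where*
$$|E(\xi)|\le\varepsilon M(2x)\,xv(x),\qquad T(x)=O(xv(x)),\qquad T(x')-T(x)=o(xv(x)).$$

*Proof.* Write $M=M(2x)$. Let $s$ and $s'\le s/2$ be small constants, to be fixed below. Choose $H$ and $h$ with
$$A(H)=sA(x),\qquad A(h)=s'A(x).$$
Then $2h\le H$. Put $w_0=w\mathbf 1_{[H,\infty)}$ and $w_1=w_0*\tau_h$.

On $[0,2H]$, Lemma 10(a) gives $|w-w_1|\le CMK$. On $(2H,2x]$ we have $w_1=w*\tau_h$. There Lemma 10(b) gives $|w-w_1|\le\eta MK$, where $\eta\to0$ as $s'/s\to0$. Hence
$$|\nu*(w-w_1)(\xi)|\le CM\xi\int_{[\xi-2H,\xi]}K(\xi-y)\,F(dy)+\eta M\,(\nu*K)(\xi).$$
Note that $A(2H)\le3sA(\xi)$ eventually. Fix $s$ using (N), and then $s'$ using Lemma 10(c), so that the right side is eventually at most $\frac\varepsilon2Mxv(x)$.

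It remains to treat $\nu*w_1=q*w_0$, where $q=\nu*\tau_h$. We use the following consequence of (2.4), which does not involve $M$:
$$\int_0^{2x}w_0\le CA(x)^2.\tag{4.2}$$
Along a subsequence, one of two cases occurs.

*Case 1: $h\asymp x$.* By (2.2), $\rho(x)$ is bounded away from $0$, so $xv(x)\asymp A(x)$. On $(-\infty,2x]$ the function $q$ is at most $\mu(2x)/h=O(1/A(x))$. It is Lipschitz there with constant $\mu(2x)/h^2=O(1/(xA(x)))$. By (4.2), $T=q*w_0$ has the required properties.

*Case 2: $h$ is coarse.* Fix $\theta\in(0,1/2)$ and put
$$T(\xi)=\int_0^{(1-\theta)x}q(\xi-z)\,w_0(z)\,dz.$$
By (R2) and (R3), uniformly for $y\in[\theta x/2,2x]$,
$$q(y)=yf(y,h)+o\big(xv(x)/A(x)^2\big).$$
So on this interval $q=O(xv(x)/A(x)^2)$, and a shift by $o(x)$ changes $q$ by $o(xv(x)/A(x)^2)$. By (4.2), $T$ has the required properties.

The omitted range $z>(1-\theta)x$ eventually contributes at most
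$$CMK(x)\,\mu(2\theta x)\le CMK(x)\,\frac{2\theta x}{A(h)}=\frac{2C\theta}{s'}\,Mxv(x),$$
where we used $h\le2\theta x$. The constant $C$ does not depend on $\theta$. Choose $\theta$ with $2C\theta/s'\le\varepsilon/2$. ∎

By Lemma 11, for each $\varepsilon>0$ the quantity $\Lambda(x)/(xv(x))-\varepsilon M(2x)$ is bounded above as $x\to\infty$. With (4.1), this gives
$$M(x)\le C_\varepsilon+C\varepsilon M(4x)\qquad(x\ge0).$$
Choose $\varepsilon$ with $C\varepsilon<4^{-p}$ and iterate. Since $M(x)\le C(1+x)^p$, it follows that $M$ is bounded. Applying Lemma 11 again, now with arbitrary $\varepsilon$, we obtain
$$\tilde u(x)=O(v(x)),\qquad \tilde u(x')-\tilde u(x)=o(v(x))\quad(x'\sim x).\tag{4.3}$$

### 4.2. The lower bound

We show that $\tilde u\asymp v$. Suppose instead that $\tilde u(x)=o(v(x))$ along a sequence.

First assume $\rho(x)\to0$, and take a coarse $h$. By (4.3) and (2.8), $U(x-h,x+2h]=o(hv(x))$. Then (2.6) gives $A(x)^2f(x,h)=o(v(x))$. This contradicts (R1) and (R2).

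So we may assume that $\rho(x)$ is bounded away from $0$, and hence that $xv(x)\asymp A(x)$. By (4.3) and the Arzelà–Ascoli theorem, along a subsequence
$$\tilde u(tx)/v(x)\to\omega(t)\quad\text{locally uniformly on }(0,\infty),$$
where $\omega$ is continuous and $\omega(1)=0$. Consider the open set $P=\{\omega>0\}$.

*$P$ contains arbitrarily small numbers.* Fix $\delta>0$. By (R0), $v(\delta x)\asymp A(\delta x)/(\delta x)$, so $\rho(\delta x)$ is bounded away from $0$. Apply (2.7) at $\delta x$ and use (2.8). This shows that $\omega$ has positive integral over a compact subinterval of $(0,4\delta]$.

*$P$ is closed under addition.* Let $t_1,t_2\in P$. Put $z=(t_1+t_2)x$ and $\vartheta=\tau_b*\tau_b$. Then $(W*\vartheta)(z)=(\tilde u*\tilde u)(z)$ is at least a constant times $xv(x)^2\asymp A(x)v(x)$. We have $U^{*3}=\sum_n\binom{n+2}2F^{*n}$ and $(n+1)^2\le2\binom{n+2}2$. So Cauchy–Schwarz gives
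$$(W*\vartheta)(z)^2\le2\,(U*\vartheta)(z)\,(U^{*3}*\vartheta)(z).$$
The last factor is $O(A(x)^2v(x))$ by (2.10). Hence $(U*\vartheta)(z)=(\tilde u*\tau_b)(z)$ is at least a constant times $v(x)$. Thus $t_1+t_2\in P$.

Now take an interval $J\subset P\cap(0,1)$ and a number $t\in P$ smaller than its length. Then $1-jt\in J$ for some integer $j\ge1$. So $1\in P$, a contradiction.

### 4.3. Conclusion

We have shown that $g_b=U*\tau_b$ is slowly oscillating for each admissible $b$. In the arithmetic case $g_1(n+1)=U\{n\}$, which gives the SRT.

In the nonarithmetic case,
$$g_b\sim g_b*\tau_1=g_1*\tau_b\sim g_1.$$
Apply (2.8) with $\sigma=U$ and $\vartheta=\tau_b$, and let $x\to\infty$ and then $b\downarrow0$. This gives $U(x-a,x]\sim a\,g_1(x)$ for every $a>0$. ∎

## 5. Necessity and the asymptotic formulas

Assume the SRT. We may take $g$ moderate, with exponent $p$ in (2.9). Then (2.10) applies with $b=1$. In this section $A$, $g$ and $\rho$ without arguments are evaluated at $x$.

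**Step 1: a priori bounds.** Since $xg\asymp U(x/2,x]$, we have $g=O(A/x)$. By (2.6), for large $x$,
$$f(x,h)\le Cg/A(h)^2\qquad(1\le h\le x/2).\tag{5.1}$$
By (2.7) and (2.9), $\rho A\le Cx\rho^{-p}g$, that is, $g\ge c\rho^{p+1}A/x$. Consequently
$$v(x)=O(g),\qquad\text{and}\qquad v_0(x)=o(g)\ \text{ if }\rho\to0.\tag{5.2}$$

**Step 2: if $h$ is coarse and $x'\sim x$, then**
$$f(x',h)-f(x,h)=o(g/A^2).\tag{5.3}$$
Fix $\varepsilon\in(0,1/6)$. The window $l=\varepsilon h$ is also coarse. Put $\sigma=(\delta_0-F)*\kappa_l$ and $\Sigma=\sigma*\sigma$. Then $\|\sigma\|_1\le2/A(l)$, and $\sigma(t)=-f(t,l)$ for $t\ge l$. Also $|\Sigma(t)|\le2\|\sigma\|_1\sup_{[t/2,t]}|\sigma|$. So (5.1) gives
$$\|\Sigma\|_1=O(A^{-2}),\qquad \sup_{[x/2,2x]}|\Sigma|=O(g/A^3).$$

Let $\Lambda_1(z)=\int_{(z-1,z]}t\,U(dt)$. Then $\Lambda_1(z)\sim zg(z)$ and $\int_0^y\Lambda_1\le2yA(y)$. Since $U*(\delta_0-F)=\delta_0$, identity (2.5) gives
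$$q:=\nu*\tau_l*\kappa_1=\Sigma*\Lambda_1.$$
Thus, for $\xi\sim x$ and fixed $\theta\in(0,1/2)$,
$$q(\xi)=\int_0^{(1-\theta)x}\Sigma(t)\,\Lambda_1(\xi-t)\,dt+O(\theta xg/A^2),$$
with an implied constant independent of $\theta$. On the range of integration, $\Lambda_1(\xi-t)-\Lambda_1(x-t)=o(xg)$ uniformly. Since $\theta$ is arbitrary, $q(\xi)-q(x)=o(xg/A^2)$ whenever $\xi\sim x$.

The density $\tau_l*\kappa_1$ is eventually supported in $[0,3l]$. So (2.8) gives, for $\xi\in\{x,x'\}$,
$$(1-3\varepsilon)\,q(x)-o(xg/A^2)\le\frac{\nu(\xi-h,\xi]}{h}\le(1+3\varepsilon)\,q(x)+o(xg/A^2).$$
The middle term equals $(1+o(1))\,xf(\xi,h)$. By (5.1), $f(\xi,h)\le C_0g/A^2$ with $C_0$ independent of $\varepsilon$. The left inequality then gives $q(x)\le(2C_0+o(1))\,xg/A^2$. Hence
$$|f(x',h)-f(x,h)|\le(12C_0\varepsilon+o(1))\,g/A^2,$$
which proves (5.3).

**Step 3: proof of (1.2).** Let $\rho\to0$ and let $h$ be coarse. Put $H=\max(h,\,x\rho^{1/(2p)})$. Then $H=o(x)$ and $\rho(x/H)^p\to0$, so $A(H)\sim A$ by (2.2). The walk passes $x$ no later than its first step larger than $x$, so $U[0,x]\le1/\bar F(x)\sim A$. Since $A(H)^2\le W[0,2H]\le U[0,x]^2$, we get $W[0,2H]\sim A^2$.

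Integrating (2.5) over $(x-h,x]$ gives
$$hxg\sim\int\nu(x-z-h,x-z]\,W(dz).$$
By (5.1) and (5.3), the range $z\le2H$ contributes $hx\,(A^2f(x,h)+o(g))$. By (2.9) and (2.10), the range $z>2H$ contributes
$$\int W\big((x-y-h,x-y]\cap(2H,\infty)\big)\,\nu(dy)\le C\mu(x)\,hA\,(x/H)^pg=o(hxg).$$
This proves (1.2).

**Step 4: $g\asymp v$, and (R) holds.** Suppose $\rho\to0$. Apply (1.2) at all $y\in[x/2,x]$ and sum over disjoint windows. With (5.2), this gives $v(x)\asymp g$, and $v(x,h)\sim g$ for coarse $h$.

Suppose $\rho$ is bounded away from $0$. Then $v_0(x)\asymp A/x$. So Step 1 gives $v(x)\asymp g$, and $v(x,h)\asymp g$ for coarse $h$.

Together with (5.2) and (5.3), these statements prove (R0)–(R3). Lemma 5 gives (R).

**Step 5: (N) holds.** Let $h$ be fine. Choose integers $N$ with $A(h)=o(N)$ and $N=o(A)$. Then $S_N/x\to0$ in probability, because $\mathbb E\min(1,S_N/x)\le N/A$.

Write $U=U_N+F^{*N}*U$, where $U_N=\sum_{n<N}F^{*n}$. For $\xi\sim x$, the SRT gives $(F^{*N}*U)(\xi-1,\xi]\ge(1-o(1))g$. Therefore
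$$U_N(\xi-1,\xi]=o(g).\tag{5.4}$$
As in (2.5), $z\,U_N(dz)=\nu*W_N(dz)$, where $W_N=\sum_{n\le N-2}(n+1)F^{*n}$. Comparing coefficients gives $W-W_N\le(2/N)\,U^{*3}$.

For a suitable constant $z_0$ and all $z\ge z_0$,
$$W(z-1,z]\ge\int_{[0,z/2]}U(z-t-1,z-t]\,U(dt)\ge cA(z)g(z).$$
By (2.10) and the choice of $N$, eventually $W_N(z-1,z]\ge\frac c2A(z)g(z)$ for all $z\in[z_0,z_0+h]$. Moreover $A(z+z_0)g(z+z_0)\ge cK(z)$ for all $z\ge0$, by Step 4. Taking $\xi=x+z_0$, we obtain
$$\xi\,U_N(\xi-1,\xi]\ge c\,x\int_{[x-h,x]}K(x-y)\,F(dy).$$
With (5.4), this proves (N).

**Step 6: proof of (1.1).** This is the Post–Widder inversion argument. The right side of (1.1) equals $\int\gamma\,dU$, where $\gamma(z)=\lambda^{k+1}z^ke^{-\lambda z}/k!$ is the density of a gamma variable $Z$. The function $\gamma$ increases on $[0,x]$, and $|\gamma'/\gamma|\le k/x\to0$ on $[x/2,\infty)$. Comparing $\gamma(z)$ with $\int_z^{z+1}\gamma$ gives
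$$\int\gamma\,dU=(1+o(1))\,\mathbb Eg(Z)+O\big(\mathbb E[g(Z);Z\le x/2+1]\big).$$
Now $Z/x\to1$ in probability, and the moments $\mathbb E(Z/x)^{\pm2p}$ are eventually bounded. By (2.9), $g(Z)/g(x)\to1$ in $L^1$. This proves (1.1) and completes the proof of Theorem 1. ∎

## 6. Proofs of the consequences

**Proof of Corollary 2.** Since $x\bar F/\mu=1/\rho-1$, the hypothesis means $\liminf\rho>0$. By (2.1), a window is then fine exactly when it is $o(x)$. There are no coarse windows, so (R) is vacuous. Also $v\asymp1/m$ and $K(z)\asymp A(z)^2/(1+z)$. So (N) is (1.3).

In (a), the first condition says $\liminf\rho>1/2$, which implies the second by (2.1). The second gives
$$A(z)^2/(1+z)\le C\delta^{2\beta-1}A(x)^2/x\qquad(0\le z\le\delta x,\ \ \delta x\ge1).$$
Since $F[x/2,x]\le C/A(x)$, the expression in (1.3) is $O(\delta^{2\beta-1})$.

In (b), split the integral into unit intervals and use (2.3). The expression in (1.3) is then $O(A(\delta x)^2/A(x)^2)$, which is at most $C\delta^{c}$ for large $x$. ∎

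**Proof of Corollary 3.** By Megyesi's characterization [M] (see [KT, Section 3]), $\bar F(x)\asymp x^{-\alpha}\ell(x)$ with $\ell$ slowly varying, and $a_{n+1}/a_n\to c^{1/\alpha}$. Karamata's theorem gives $A(x)\asymp x^\alpha/\ell(x)$. So every window $h=o(x)$ is fine, and $\liminf\rho>0$ by (2.2). Thus (R) holds and Corollary 2 applies.

Let $\Phi$ be the Laplace exponent of $Y$. Then $k_n(1-\mathbb Ee^{-\lambda X/a_n})\to\Phi(\lambda)$. Hence $k_n\asymp A(a_n)$. By the continuity theorem for Laplace transforms, $U(a_n\,\cdot)/k_n$ converges vaguely to the potential measure of $Y$. The same is true of $\omega_n(t)\,dt$, where $\omega_n$ denotes the left side of (1.4).

By Proposition 9, for each $T$,
$$\int_0^T|\omega_n(t)-\omega_n(t-r)|\,dt\to0\qquad(n\to\infty,\ r\downarrow0).$$
By the Kolmogorov–Riesz theorem, $(\omega_n)$ is relatively compact in $L^1_{\rm loc}[0,\infty)$. This proves the existence of $\omega$ and (1.4).

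If (1.3) holds, so does the SRT, with $g\asymp A/x$. On compact subsets of $(0,\infty)$, the $\omega_n$ are then asymptotically equicontinuous and bounded away from $0$ and $\infty$. So they converge locally uniformly to a continuous positive version of $\omega$.

Conversely, such convergence implies the SRT, because $a_{n+1}/a_n$ is bounded. Hence it implies (1.3). ∎

**Proof of Corollary 4.** By Karamata's theorem, $\rho\to0$ and $A\sim1/\bar F$. The windows in (i) are therefore the coarse ones, and those in (ii) are the fine ones. Necessity follows from (1.2), (N) and $g\asymp v$, with $g=A^2f_0$.

Conversely, assume (i) and (ii). Summing (i) over coarse windows gives $F(x/2,x]\asymp xf_0(x)$. Put $z=x\rho(x)=A(x)\mu(x)$, which tends to infinity. By (2.1) and (2.2),
$$\mu(z)=z\rho(z)/A(z)\le2\rho(z)\mu(x)=o(\mu(x)).$$
So, for large $x$, applying (2.9) to $f_0$ gives
$$\mu(x)\le2xF(z,x]\le Cx^2\rho(x)^{-p}f_0(x).$$
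Thus $A^2f_0\ge c\rho^{p+1}A/x$, and so $v_0=o(A^2f_0)$. It follows that $v\asymp A^2f_0$, and that $v(x,h)\sim A(x)^2f_0(x)$ for coarse $h$. Hence (R) holds, and (ii) is (N). Theorem 1 and (1.2) give the result. ∎

**The examples.** In Example 1, $A(z)^2/(1+z)\asymp1$. So (1.3) says that $F[x-h,x]=o(\bar F(x))$ whenever $h=o(x)$. This is slow oscillation of $\bar F$.

In Examples 2 and 3, $\bar F$ is slowly varying and of order $1/\log x$. A window is coarse when $x^\varepsilon\le h=o(x)$ for some $\varepsilon>0$, and fine when $\log(2+h)=o(\log x)$. Take $f_0(x)$ to be the appropriate multiple of $1/(x\log^2x)$ for large $x$. Condition (ii) becomes
$$\int_{[x-h,x]}\frac{\log(2+x-y)}{2+x-y}\,F(dy)=o(1/x)\qquad\text{for fine }h.$$

In Example 2 this integral is $O(\log^2(2+h)/(x\log^2x))$, so (ii) holds. With $\sin n$, condition (i) holds because the partial sums of $\sin n$ are bounded. With $\sin\sqrt n$, the function $f(x,x^{1/3})$ is not slowly oscillating, so (1.2) rules out the SRT.

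In Example 3, $\bar F(x)\sim c/\log x$ by the prime number theorem, and $f_0(x)=c/(x\log^2x)$. By the Brun–Titchmarsh inequality, any interval of length $2^j$, $j\ge1$, contains $O(2^j/j)$ primes. Summing over dyadic ranges of $x-y$, the integral is $O(\log(2+h)/(x\log x))$. So (ii) holds.

Condition (i) says that $\pi(x)-\pi(x-h)\sim h/\log x$ for all coarse $h$. By subdividing intervals, this is equivalent to the same statement for $h=x^\varepsilon$, for every $\varepsilon\in(0,1)$. ∎

## References

[AB] K. S. Alexander and Q. Berger, Local limit theorems and renewal theory with no moments, *Electron. J. Probab.* 21 (2016), no. 66.

[B] D. Blackwell, A renewal theorem, *Duke Math. J.* 15 (1948), 145–150.

[C] Z. Chi, Strong renewal theorems with infinite mean beyond local large deviations, *Ann. Appl. Probab.* 25 (2015); arXiv:1505.07622.

[CD] F. Caravenna and R. Doney, Local large deviations and the strong renewal theorem, *Electron. J. Probab.* 24 (2019), no. 72.

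[ChD] G. Choquet and J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *C. R. Acad. Sci. Paris* 250 (1960), 799–801.

[D] R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997), 451–465.

[E1] K. B. Erickson, Strong renewal theorems with infinite mean, *Trans. Amer. Math. Soc.* 151 (1970), 263–291.

[E2] K. B. Erickson, The strong law of large numbers when the mean is undefined, *Trans. Amer. Math. Soc.* 185 (1973), 371–381.

[EFP] P. Erdős, W. Feller and H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949), 201–204.

[GL] A. Garsia and J. Lamperti, A discrete renewal theorem with infinite mean, *Comment. Math. Helv.* 37 (1962/63), 221–234.

[KT] P. Kevei and D. Terhesiu, Strong renewal theorem and local limit theorem in the absence of regular variation, *J. Theoret. Probab.* 35 (2022); arXiv:2005.11121.

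[M] Z. Megyesi, A probabilistic approach to semistable laws and their domains of partial attraction, *Acta Sci. Math. (Szeged)* 66 (2000), 403–434.

[Na] S. V. Nagaev, The renewal theorem in the absence of power moments, *Theory Probab. Appl.* 56 (2012), 166–175.

[Ne] D. J. Newman, A simple proof of Wiener's $1/f$ theorem, *Proc. Amer. Math. Soc.* 48 (1975), 264–265.

[U] K. Uchiyama, A renewal theorem for relatively stable variables, *Bull. London Math. Soc.* 52 (2020); arXiv:1911.10889.

[VT] V. A. Vatutin and V. A. Topchii, A key renewal theorem for heavy tail distributions with $\beta\in(0,0.5]$, *Theory Probab. Appl.* 58 (2014).

[W] J. A. Williamson, Random walks and Riesz kernels, *Pacific J. Math.* 25 (1968), 393–415.
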